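\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\mcC}{\mathscr{C}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dual}{D}
\DeclareMathOperator{\Rep}{\underline{\mathrm{Rep}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
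\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Spectral measures on the Deligne--Knop category by orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Forey, Fres\'an and Kowalski
  that identifies limiting distributions of characters of symmetric
  groups with spectral measures in the Deligne--Knop category
  $\Rep(S_t)$. The proof compares two Gram matrices and never
  specializes the indeterminate~$t$.
\end{abstract}

\maketitle

\section{Introduction}

The trace of a random element of a compact linear group has moments that
count invariant tensors. Such counts still make sense in a tensor category
with no underlying group, and one may ask whether they are still the
moments of a measure. Forey, Fres\'an and Kowalski~\cite[Def.\,1.1]{ffk}
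introduced the following notion, which we state for the only invariant
needed here.

\begin{definition}[Spectral measure]
  Let $\mcC$ be a tensor category over a field~$K$, with unit
  object~$1$, duality~$\dual$ and finite-dimensional $\Hom$ spaces. Put
  $i(M)=\dim_K\Hom(1,M)$. A \emph{spectral measure} of an object~$M$
  relative to~$i$ is a positive measure~$\mu$ on~$\Cc$ with
  \[
    \int_{\Cc}z^a\bar z^b\,d\mu(z)
    =i(M^{\otimes a}\otimes\dual(M)^{\otimes b})
    \qquad\text{for all integers } a,b\geq 0.
  \]
\end{definition}

\begin{example}
  Throughout, $X_n$ denotes a uniformly distributed element of~$S_n$. If
  $\pi$ is a complex representation of~$S_n$ with character~$\chi$, then
  the law of $\chi(X_n)$ is a spectral measure of~$\pi$, by orthogonality
  of characters. For the permutation representation $\Std_n=\Cc^n$, it is
  the law of the number $|\Fix(X_n)|$ of fixed points.
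\end{example}

The two main results of~\cite{ffk} describe what happens to this example
when $n$ grows. The first is classical (its history is told
in~\cite{takacs}).

\begin{theorem}[``Probl\`eme des rencontres'']\label{th-fix}
  As $n\to+\infty$, the law of $|\Fix(X_n)|$ tends to the Poisson
  distribution of mean~$1$.
\end{theorem}

The second involves the category $\mcC_t=\Rep(S_t)$ of
Deligne~\cite{deligne} and Knop~\cite{knop}. It is a semisimple tensor
category over $K=\Cc(t)$, with one simple object $x_{\lambda,t}$ for each
partition~$\lambda$ of a non-negative integer; the definitions are recalled
in Appendix~\ref{appendix}. For $n\geq|\lambda|+\lambda_1$, we write
$\pi_{\lambda,n}$ for the irreducible representation of~$S_n$ indexed by
$(n-|\lambda|,\lambda_1,\lambda_2,\ldots)$, and $\chi_{\lambda,n}$ for its
character.

\begin{theorem}[Forey--Fres\'an--Kowalski {\cite[Th.\,1.5]{ffk}}]\label{th-fi}
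  For every partition~$\lambda$, the random variables
  $\chi_{\lambda,n}(X_n)$ converge in law, as $n\to+\infty$, to a spectral
  measure of $x_{\lambda,t}$ relative to~$i$.

  More generally, for any finite direct sum
  $x=\bigoplus_\lambda v_\lambda x_{\lambda,t}$, the random variables
  $\sum_\lambda v_\lambda\chi_{\lambda,n}(X_n)$ converge in law to a
  spectral measure of~$x$ relative to~$i$.
\end{theorem}

The extension to direct sums costs nothing in our proof, and it gives a
more precise form of~\cite[Cor.\,1.6]{ffk}.

\begin{corollary}
  If $\xi_n$ is the character of the $n$-th term $V_n$ of a finitely
  generated \emph{FI}-module over~$\Cc$, then $\xi_n(X_n)$ converges in law
  to a spectral measure of an object of~$\mcC_t$.
\end{corollary}

\begin{proof}
  By~\cite[Th.\,1.13]{cef}, there are integers $v_\lambda\geq 0$, almost
  all zero and independent of~$n$, such that
  $V_n\simeq\bigoplus_\lambda v_\lambda\pi_{\lambda,n}$ for large~$n$. Apply
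  Theorem~\ref{th-fi}.
\end{proof}

The proof of Theorem~\ref{th-fi} in~\cite{ffk} moves $x_{\lambda,t}$ to the
group~$S_n$. It uses a model of this object over a localization
of~$\Cc[t]$, base change to $t=n$, Deligne's identification of the image in
the semisimplified category~\cite[Prop.\,6.4]{deligne}, and Knop's
criterion for the vanishing of the tensor radical. The convergence in law
is obtained separately from the theory of character polynomials. The
related comparisons of tensor product multiplicities by
Comes--Ostrik~\cite{co} and Entova-Aizenbud~\cite{ea} also pass through
integer values of~$t$.

We use none of these results. The objects $x_{\lambda,t}$ and the
representations $\pi_{\lambda,n}$ both arise by Gram--Schmidt
orthogonalization from the Schur functors of a standard object. The two
Gram matrices are equal, since they are computed from the same set
partitions. Hence $x_{\lambda,t}$ and $\pi_{\lambda,n}$ are the same linear
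combination of Schur functors, and this gives both the convergence and the
moments of the limit. Apart from the semisimplicity of~$\mcC_t$, which is
part of the setting of the theorem, we rely only on textbook facts, chiefly
Pieri's rule and L\'evy's continuity theorem.

The closest earlier idea is due to Orellana and
Zabrocki~\cite[\S\,2.3]{oz-hopf}, who observed that their irreducible
character basis of the ring of symmetric functions~\cite{oz} can be computed
from the Schur basis by orthogonalization. Our contribution is to carry out
the same process in~$\mcC_t$ and to use its uniqueness in place of
specialization. The individual lemmas below are known, and are credited
where they appear; we prove them all. For the convergence in law alone, a
recent treatment by character polynomials, covering other families of
diagrams as well, is given by Guo~\cite{guo}.

\subsection*{Conventions}
We write $[k]=\{1,\ldots,k\}$. Partitions of integers are denoted
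$\lambda,\nu,\kappa$, and $|\lambda|$ is the sum of the parts. A \emph{set
partition} has non-empty blocks. In any of our categories, we put
$\langle M,N\rangle=\dim\Hom(M,N)$ and extend this pairing bilinearly to the
Grothendieck ring.

\section{Cycle counts and fixed-point statistics}

Fix $m\geq 1$. For a permutation~$\sigma$, let $\ell_j(\sigma)$ be its
number of cycles of length~$j$, and put
$\ell(\sigma)=(\ell_1(\sigma),\ldots,\ell_m(\sigma))$. Let
$Z=(Z_1,\ldots,Z_m)$ be a vector of independent Poisson variables, with
$Z_j$ of mean~$1/j$. The \emph{weight} of a polynomial in
$\Qq[L_1,\ldots,L_m]$ is its degree when $L_j$ is given degree~$j$.

The first part of the next lemma goes back to Goncharov~\cite{goncharov};
for the second, see~\cite[Th.\,7]{ds} and~\cite[\S\,2.1]{npps}.

\begin{lemma}\label{lm-poisson}
  \emph{(1)} The vector $\ell(X_n)$ converges in law to~$Z$.

  \emph{(2)} If $q$ has weight at most~$n$, then
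  $\expect(q(\ell(X_n)))=\expect(q(Z))$.
\end{lemma}

\begin{proof}
  Let $a_1,\ldots,a_m\geq 0$ be integers and $s=\sum_j ja_j$. The product
  $\prod_j\binom{\ell_j(\sigma)}{a_j}$ counts the sets of cycles
  of~$\sigma$ having $a_j$ members of length~$j$ for each~$j$. It vanishes
  if $s>n$. If $s\leq n$, there are $n!/((n-s)!\prod_j j^{a_j}a_j!)$ sets of
  disjoint cycles of this type in~$[n]$, and each occurs in $(n-s)!$
  permutations. In that case,
  \[
    \expect\Bigl(\prod_j\binom{\ell_j(X_n)}{a_j}\Bigr)
    =\prod_j\frac{1}{j^{a_j}a_j!}
    =\expect\Bigl(\prod_j\binom{Z_j}{a_j}\Bigr).
  \]
  This proves~(2) by linearity. It also shows that, for all complex
  numbers~$z_j$,
  \[
    \expect\Bigl(\prod_j(1+z_j)^{\ell_j(X_n)}\Bigr)
    =\sum_{s\leq n}\ \prod_j\frac{(z_j/j)^{a_j}}{a_j!}
    \ \longrightarrow\ \prod_j e^{z_j/j}
    =\expect\Bigl(\prod_j(1+z_j)^{Z_j}\Bigr),
  \]
  the sum being over the tuples $(a_j)$ with $s\leq n$. Taking the $1+z_j$
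  on the unit circle, we get~(1) from L\'evy's continuity theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-fix}]
  This is part~(1) of the lemma with $m=1$.
\end{proof}

\section{Proof of Theorem~\ref{th-fi}}

The proof has two stages:
\begin{itemize}
\item We treat the objects cut out of tensor powers by idempotents of
  $\Qq[S_k]$, for which everything can be counted directly.
\item We express $x_{\lambda,t}$ and $\pi_{\lambda,n}$ in terms of these
  objects, with the same coefficients.
\end{itemize}

Let $\Std_t$ be the standard object of~$\mcC_t$. The group~$S_k$ permutes
the factors of $\Std_t^{\otimes k}$ and of $\Std_n^{\otimes k}$. An
idempotent $e\in\Qq[S_k]$ therefore defines an object of~$\mcC_t$ and a
representation of~$S_n$, namely
\[
  M_{e,t}=e\Std_t^{\otimes k},\qquad M_{e,n}=e\Std_n^{\otimes k}.
\]
If $f\in\Qq[S_l]$ is another idempotent, and $e\otimes f$ is viewed in
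$\Qq[S_{k+l}]$, then
\begin{equation}\label{eq-product}
  M_{e,t}\otimes M_{f,t}=M_{e\otimes f,t},\qquad
  M_{e,n}\otimes M_{f,n}=M_{e\otimes f,n}.
\end{equation}
For each partition~$\nu$ of~$k$, we fix a primitive idempotent
$e_\nu\in\Qq[S_k]$ of type~$\nu$, such as a normalized Young symmetrizer. We
write $M_{\nu,t}$ and $M_{\nu,n}$ for the corresponding objects, which are
the Schur functors of $\Std_t$ and~$\Std_n$.

Two facts about the semisimple category~$\mcC_t$ will be used.
\begin{itemize}
\item[(a)] The set $\Pi_{k,l}$ of set partitions of $[k]\sqcup[l]$ is a
  basis of $\Hom(\Std_t^{\otimes k},\Std_t^{\otimes l})$, on which $S_k$
  and~$S_l$ act by relabelling.
\item[(b)] The simple objects $x_{\nu,t}$ are orthonormal, and $M_{\nu,t}$
  is the direct sum of $x_{\nu,t}$ and of copies of objects $x_{\kappa,t}$
  with $|\kappa|<|\nu|$.
\end{itemize}
The first is the definition of the morphisms. The second is how the simple
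objects get their labels, and it is checked in Appendix~\ref{appendix}.

\subsection{Counting in tensor powers}
The basis of $\Std_n^{\otimes k}$ consists of the maps $u\colon[k]\to[n]$.
An element $\sigma\in S_n$ sends $u$ to $\sigma\circ u$, and $w\in S_k$ sends
it to $u\circ w^{-1}$. The first lemma rests on the usual description of
equivariant maps by orbits (see~\cite{jones} and~\cite[\S\,2.1]{co}).

\begin{lemma}\label{lm-gram}
  For idempotents $e\in\Qq[S_k]$ and $f\in\Qq[S_l]$, and for $n\geq k+l$, we
  have
  \[
    \langle M_{e,t},M_{f,t}\rangle=\langle M_{e,n},M_{f,n}\rangle.
  \]
\end{lemma}

\begin{proof}
  A linear map $\Std_n^{\otimes k}\to\Std_n^{\otimes l}$ has matrix entries
  indexed by the maps $[k]\sqcup[l]\to[n]$, and it is equivariant exactly
  when these entries are constant on $S_n$-orbits. An orbit is determined
  by the set partition into fibres, and all set partitions occur since
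  $n\geq k+l$. So the equivariant maps also have a basis indexed
  by~$\Pi_{k,l}$, on which $S_k$ and~$S_l$ act by relabelling. By~(a), both
  sides are equal to $\dim_{\Qq}f\,\Qq[\Pi_{k,l}]\,e$.
\end{proof}

The second lemma is the standard formula for the trace on a tensor power.

\begin{lemma}\label{lm-character}
  For each idempotent $e\in\Qq[S_k]$ with $k\leq m$, there is a polynomial
  $p_e\in\Qq[L_1,\ldots,L_m]$ of weight at most~$k$ such that $M_{e,n}$ has
  character $\sigma\mapsto p_e(\ell(\sigma))$ for every~$n$.
\end{lemma}

\begin{proof}
  This character is the trace of $e\sigma$ on $\Std_n^{\otimes k}$, so it is
  enough to consider the trace of $w\sigma$ for $w\in S_k$. That trace
  counts the maps~$u$ with $\sigma\circ u=u\circ w$. On a cycle~$c$ of~$w$,
  such a map is determined by one value, which can be any fixed point
  of~$\sigma^{|c|}$. The trace is therefore
  \[
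    \prod_c|\Fix(\sigma^{|c|})|
    =\prod_c\ \sum_{j\text{ divides }|c|}j\,\ell_j(\sigma),
  \]
  which has weight $\sum_c|c|=k$.
\end{proof}

\subsection{Orthogonalization}
The analogue of~(b) for~$S_n$ is a consequence of work of
Littlewood~\cite{littlewood}. It also follows directly from Pieri's rule.

\begin{lemma}\label{lm-pieri}
  If $n\geq 2|\nu|$, then $M_{\nu,n}$ is the direct sum of $\pi_{\nu,n}$ and
  of copies of representations $\pi_{\kappa,n}$ with $|\kappa|<|\nu|$.
\end{lemma}

\begin{proof}
  Put $k=|\nu|$, and let $\rho_\nu$ be the irreducible representation
  of~$S_k$ indexed by~$\nu$. By Pieri's rule~\cite[I.(5.16)
  and~I.7]{macdonald}, the representation
  $I_\nu=\Ind_{S_k\times S_{n-k}}^{S_n}(\rho_\nu\boxtimes 1)$ is the sum,
  without multiplicity, of the irreducible representations indexed by the
  partitions~$\tau$ of~$n$ with
  $\tau_1\geq\nu_1\geq\tau_2\geq\nu_2\geq\cdots$. Removing the first part
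  of~$\tau$, we see that $I_\nu$ is the sum of $\pi_{\nu,n}$ and of some
  $\pi_{\kappa,n}$ with $|\kappa|<k$.

  Now write $\Std_n^{\otimes k}=J_k\oplus J'$, where $J_k$ is spanned by the
  injective maps $[k]\to[n]$ and $J'$ by the others. Both summands are
  stable under $S_n$ and~$S_k$. We have
  $J_k=\Ind_{S_k\times S_{n-k}}^{S_n}(\Cc[S_k]\boxtimes 1)$, and hence
  $e_\nu J_k\simeq I_\nu$, since $\rho_\nu$ is self-dual. Sorting the
  non-injective maps by their fibres shows that $J'$ is a sum of copies of
  the $J_r$ with $r<k$, and hence of the $I_\kappa$ with $|\kappa|<k$. So all
  constituents of $e_\nu J'$ are of the form $\pi_{\kappa,n}$ with
  $|\kappa|<k$.
\end{proof}

\begin{proposition}\label{pr-same}
  There are integers $c_{\lambda\nu}$, indexed by partitions of size at
  most~$m$, such that the identities
  \[
    x_{\lambda,t}=\sum_{\nu}c_{\lambda\nu}M_{\nu,t},\qquad
    \pi_{\lambda,n}=\sum_{\nu}c_{\lambda\nu}M_{\nu,n}
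  \]
  hold in the respective Grothendieck rings for all $n\geq 2m$.
\end{proposition}

\begin{proof}
  List the partitions of size at most~$m$ by increasing size. By~(b) and
  Lemma~\ref{lm-pieri},
  \[
    M_{\nu,t}=\sum_\kappa A_{\nu\kappa}x_{\kappa,t},\qquad
    M_{\nu,n}=\sum_\kappa B_{\nu\kappa}\pi_{\kappa,n},
  \]
  where the integer matrices $A$ and~$B$ are lower triangular with
  diagonal entries~$1$. The families $(x_{\kappa,t})$ and $(\pi_{\kappa,n})$
  are orthonormal, so Lemma~\ref{lm-gram} gives
  $AA^{\mathsf T}=BB^{\mathsf T}$. Thus $B^{-1}A$ is orthogonal. Being also
  triangular with diagonal entries~$1$, it is the identity. Hence $B=A$,
  and we take $(c_{\lambda\nu})=A^{-1}$, which does not depend on~$n$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th-fi}]
  Let $x=\bigoplus v_\lambda x_{\lambda,t}$, and choose $m\geq 1$ with
  $|\lambda|\leq m$ for all summands. For $n\geq 2m$, let
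  $\pi_n=\bigoplus v_\lambda\pi_{\lambda,n}$, with character~$\chi_n$. By
  Proposition~\ref{pr-same}, there are integers~$c_\nu$, independent
  of~$n$, with
  \begin{equation}\label{eq-same}
    x=\sum_{|\nu|\leq m}c_\nu M_{\nu,t},\qquad
    \pi_n=\sum_{|\nu|\leq m}c_\nu M_{\nu,n}.
  \end{equation}
  By Lemma~\ref{lm-character}, we have $\chi_n(\sigma)=q(\ell(\sigma))$,
  where $q=\sum_\nu c_\nu p_{e_\nu}$ has rational coefficients and weight at
  most~$m$. By Lemma~\ref{lm-poisson}\,(1), the sequence $\chi_n(X_n)$
  therefore converges in law to the real random variable~$q(Z)$. Let $\mu$
  be its law.

  Given $a,b\geq 0$, take $n\geq m\max(2,a+b)$. Then
  \begin{align*}
    \int_{\Cc}z^a\bar z^b\,d\mu(z)=\expect(q(Z)^{a+b})
    &=\expect(\chi_n(X_n)^{a+b})
    &&\text{by Lemma~\ref{lm-poisson}\,(2)}\\
    &=\langle\pi_n^{\otimes b},\pi_n^{\otimes a}\rangle
    &&\text{since $\chi_n$ is real}\\
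    &=\langle x^{\otimes b},x^{\otimes a}\rangle
    &&\text{by Lemma~\ref{lm-gram}}\\
    &=i(x^{\otimes a}\otimes\dual(x)^{\otimes b})
    &&\text{by duality.}
  \end{align*}
  In the third line, we expand the tensor powers using~\eqref{eq-same}
  and~\eqref{eq-product}, and apply Lemma~\ref{lm-gram} to each term, with
  $k\leq bm$ and $l\leq am$. Thus $\mu$ is a spectral measure of~$x$.
\end{proof}

\begin{remark}
  (1) For $x=\Std_t$, we have $q=L_1$. The limit in Theorem~\ref{th-fix} is
  thus a spectral measure of~$\Std_t$, as shown in~\cite[Lemma\,3.1]{ffk}.

  (2) The proof shows that the $a$-th moment of $\chi_{\lambda,n}(X_n)$
  equals that of the limit as soon as $n\geq|\lambda|\max(2,a)$. It does not
  require the limit to be determined by its moments.

  (3) The polynomial~$q$ attached to $x_{\lambda,t}$ is the classical
  character polynomial~\cite[Ex.\,I.7.14]{macdonald}, which is here an
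  output of the argument. For instance, orthogonalization gives
  \[
    x_{(2),t}=\Sym^2\Std_t-2\Std_t,\qquad
    x_{(1,1),t}=\Lambda^2\Std_t-\Std_t+1,
  \]
  and the limiting measures are the laws of $\frac12Z_1(Z_1-3)+Z_2$ and
  $\frac12(Z_1-1)(Z_1-2)-Z_2$.
\end{remark}

\appendix

\section{The category $\Rep(S_t)$ and its simple objects}\label{appendix}

We recall the construction of~$\mcC_t$ and the labelling of its simple
objects, following in substance~\cite[\S\,2.2 and~\S\,3.1]{co}.

Start with objects $\Std_t^{\otimes k}$ for $k\geq 0$, and let
$\Hom(\Std_t^{\otimes k},\Std_t^{\otimes l})$ be the $K$-vector space with
basis~$\Pi_{k,l}$. To compose $\alpha\in\Pi_{k,r}$ with
$\beta\in\Pi_{r,l}$, form the equivalence relation they generate on
$[k]\sqcup[r]\sqcup[l]$. Then $\beta\circ\alpha$ is its restriction to
$[k]\sqcup[l]$, multiplied by~$t^\gamma$, where $\gamma$ is the number of
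classes contained in~$[r]$. The tensor product is disjoint union. A
permutation $w\in S_k$ acts as the set partition that pairs $j$ in the
source with $w(j)$ in the target, which gives~(a). The category~$\mcC_t$ is
obtained by adjoining finite direct sums and images of idempotents. It is
rigid, and it is abelian and semisimple
by~\cite[Th.\,2.18]{deligne}.

Write $\Std_t^{\otimes k}=Y\oplus Y'$, where $Y'$ is the sum of the isotypic
components whose type already occurs in some $\Std_t^{\otimes r}$ with
$r<k$, and $Y$ is the sum of the others. Then
\[
  \End(\Std_t^{\otimes k})=\End(Y)\times\End(Y'),
\]
and, by semisimplicity, $\End(Y')$ is spanned by the endomorphisms that
factor through some $\Std_t^{\otimes r}$ with $r<k$.

A composite through $\Std_t^{\otimes r}$ only involves set partitions with
at most $r$ blocks meeting both source and target. Conversely, a set
partition with $r$ such blocks factors through $\Std_t^{\otimes r}$, as one
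sees by cutting each of these blocks in two. The elements of~$\Pi_{k,k}$ with
$k$ such blocks are the permutations, so $\End(Y')$ is spanned by the
remaining elements. It follows that $K[S_k]\to\End(Y)$ is an isomorphism.

Consequently, the objects
\[
  x_{\nu,t}=e_\nu Y\qquad(|\nu|=k)
\]
represent, without repetition, the simple summands of~$Y$, and
$\End(x_{\nu,t})=e_\nu K[S_k]e_\nu=K$. This is the standard labelling.
(Deligne's generator in~\cite{deligne} for a set with $k$ elements differs
from $\Std_t^{\otimes k}$ by an $S_k$-stable summand of~$Y'$, so it has the
same part~$Y$.) Each simple object occurs in a first tensor power
of~$\Std_t$, so it receives exactly one label, and the simple summands
of~$Y'$ have labels of size less than~$k$. Since
$M_{\nu,t}=x_{\nu,t}\oplus e_\nu Y'$, this proves~(b).

\end{document}
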